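# Universal Edge Statistics for the Partial Transpose: Beyond the Semicircle Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial transpose of a random quantum state is a sample covariance matrix with permuted entries. The sign of its smallest eigenvalue decides whether the Peres criterion detects entanglement. Aubrun found the limit of this eigenvalue, and Bhosale, Tomsovic and Lakshminarayan predicted in 2012 that its fluctuations follow the Tracy–Widom law. We prove this prediction. The extreme eigenvalues at both ends of the spectrum have the same joint fluctuations as those of a Gaussian ensemble. The result covers real and complex data with independent, possibly non-Gaussian entries, and local dimensions $d_1\le d_2\le d_1^{2-c}$. As an application, we determine the width and the exact profile of the transition to positive partial transpose.

## 1 Introduction

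The extreme eigenvalues of partially transposed matrices are a basic tool in the study of entanglement. Let $X$ be an $n\times p$ matrix with independent standardized entries, whose columns lie in a tensor product of dimension $n=d_1d_2$, with $d_1\le d_2$. The partial transpose of an $n\times n$ matrix $A$ is $A^\Gamma_{(a,b),(a',b')}=A_{(a,b'),(a',b)}$. We study
$$H=\theta^{-1}(W^\Gamma-I),\qquad W=XX^*/p,\qquad \theta=\sqrt{n/p}. \tag{1}$$

For Gaussian data with $d_1=d_2$ and $p\asymp n$, Aubrun (2012) proved that the spectrum of $H$ is asymptotically semicircular and that its extreme eigenvalues converge to $\pm2$. Banica and Nechita (2013) treated fixed $d_1$, and Fukuda and Śniady (2013) analyzed further regimes by the moment method. The general theory of Brailovskaya and van Handel (2024) locates the spectra of sums of independent matrices such as $H$, but at a resolution much coarser than the edge spacing $n^{-2/3}$.

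On that finer scale, Bhosale, Tomsovic and Lakshminarayan (2012) modeled the partial transpose by a shifted Gaussian ensemble. They predicted a Tracy–Widom law for its smallest eigenvalue and supported the prediction by simulations. To our knowledge it has remained unproved, even for Gaussian data with $d_1=d_2$. This article supplies a proof.

### 1.1 A universality approach: overcoming dependence

Our starting point is the principle behind the universal bootstrap of Zhang, Jiang and Yao (2024). The law of an extreme eigenvalue should survive when the data are replaced by Gaussian data with the same first two moments, and a local law combined with a comparison of resolvents should prove it. This method goes back to Erdős, Yau and Yin (2012) and Knowles and Yin (2017).

We apply the principle twice. We first make the data Gaussian, and then replace the entire matrix by a Gaussian one. The second step cannot follow from moment matching alone, since $H^\Gamma$ has the same first two moments and its upper edge is at $2+\theta$.

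Recent results for dependent coordinates do not apply either (Fan et al., 2026; Ma and Misiakiewicz, 2026; Chen and Lyu, 2026). They concern sums of rank-one matrices, whereas $(xx^*)^\Gamma$ typically has rank $d_1^2$.

### 1.2 A motivating example: entanglement of random states

For complex Gaussian data, $\rho=W/\operatorname{tr}W$ is the state obtained from a uniformly random pure state on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}\otimes\mathbb C^p$ by tracing out the last factor (Życzkowski and Sommers, 2001). If $\rho^\Gamma$ has a negative eigenvalue, then $\rho$ is entangled (Peres, 1996). Otherwise $\rho$ is called PPT. Aubrun's theorem shows that $\rho$ is typically PPT when $p\ge(4+c)n$ and typically not when $p\le(4-c)n$. It leaves the transition itself undescribed. This includes the case $p=4n$, which occurs exactly in systems of qubits.

### 1.3 Our contributions

First, we prove joint universality of any fixed number of eigenvalues at both edges of $H$, with a polynomial error.

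Second, we show that the PPT transition takes place in a window of width $n^{1/3}$ around $p=4n$, and that its profile is the Tracy–Widom distribution function.

Third, on the technical side, we control all higher cumulants of $H$ by one rank inequality. It yields a local law at the edge and disposes of every comparison term but one. The remaining term is small because the edge eigenvectors are themselves entangled.

### 1.4 Notation and paper organization

We put $\beta=1$ for real data and $\beta=2$ for complex data. For a Hermitian matrix $A$, let $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ be its eigenvalues and $G(z)=(A-z)^{-1}$ its resolvent. The sign $\varsigma=\pm1$ selects an edge. The Stieltjes transform $m$ of the semicircle law satisfies $|m|\le1$ and $|m(2\varsigma+\mathrm i\eta)+\varsigma|\le C\sqrt\eta$ for $0<\eta\le1$. Constants $c,C$ do not depend on $n$. An event has *overwhelming probability* if its complement has probability $O(n^{-D})$ for every $D$.

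Section 2 describes the replacement, Section 3 states the main results, and Section 4 gives the application. All proofs are in the supplementary material that follows.

## 2 Gaussian replacement

Let $Y$ be an $n\times p$ matrix of standard real or complex Gaussians, and let $H^Y$ be the matrix (1) built from $Y$. Let $V$ be a GOE or GUE matrix with off-diagonal variance $1/n$. We take $X,Y,V$ independent. The two replacements follow the paths
$$X^t=\sqrt t\,X+\sqrt{1-t}\,Y,\qquad H_t=\sqrt t\,H^Y+\sqrt{1-t}\,V,\qquad 0\le t\le1 .$$

With $\tau>0$ from Assumption 2 below, fix
$$\gamma=\min(\tau,10^{-3}),\qquad \epsilon=\gamma/100,\qquad \delta=n^{-2/3-\epsilon}.$$
Let $\Phi$ be the standard normal distribution function. A *smoothed count* is
$$N(A)=\operatorname{tr}\varphi(A),\qquad \varphi(x)=\Phi\big((\varsigma x-E)/\delta\big),\qquad |E-2|\le n^{-2/3+\epsilon}.$$
An *edge observable* is a function $f=F(N_1,\dots,N_L)$ of finitely many smoothed counts. Here $F$ is a fixed smooth function that is bounded together with each of its derivatives.

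## 3 Theoretical guarantees

### 3.1 Universality properties

**Assumption 1.** The real coordinates of $X$ (its entries if $\beta=1$, their real and imaginary parts if $\beta=2$) are independent, with mean $0$ and variance $1/\beta$. For every $j$, their $j$-th absolute moments are at most $C_j$.

**Assumption 2.** For a fixed $\tau>0$, we have $d_1\ge n^{1/3+\tau}$ and $p\ge\tau n$.

The entries need not be identically distributed, and $p$ has no upper bound. Both assumptions are in force from now on.

For real numbers $s=(s_{j,\varsigma})$, $j\le L$, $\varsigma=\pm1$, write
$$P_A(s)=\mathbb P\big(n^{2/3}(\lambda_j(\varsigma A)-2)\le s_{j,\varsigma}\ \text{ for all }j,\varsigma\big).$$

**Theorem 3.1 (Universality of the extreme eigenvalues).** *Fix $L$ and put $c=\epsilon/2$. For large $n$ and all $s$ with $\max|s_{j,\varsigma}|\le n^c$,*
$$P_V(s-n^{-c})-n^{-c}\le P_H(s)\le P_V(s+n^{-c})+n^{-c}.$$

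For $V$, the rescaled top eigenvalues converge jointly to the top points of the Airy$_\beta$ process. Its largest point has the continuous Tracy–Widom distribution function $F_\beta$ (Tracy and Widom, 1994, 1996; Ramírez, Rider and Virág, 2011). The next statement is therefore immediate.

**Corollary 3.2.** *For each sign $\varsigma$, the vector $(n^{2/3}(\lambda_j(\varsigma H)-2))_{j\le L}$ converges in law to the top $L$ points of the Airy$_\beta$ process. In particular, $n^{2/3}(\lambda_1(H)-2)$ and $n^{2/3}(-\lambda_n(H)-2)$ both have limit law $F_\beta$.*

**Remark.** Some lower bound on $d_1$ is necessary, because the limiting spectrum is not semicircular for fixed $d_1$ and $p\asymp n$ (Banica and Nechita, 2013). For complex Gaussian data, $\mathbb E\,n^{-1}\operatorname{tr}H^3=\theta(d_1^{-2}+d_2^{-2})$. This suggests that the edge moves by more than $n^{-2/3}$ once $d_1\ll n^{1/3}$ and $p\asymp n$. We do not prove that the exponent $1/3$ is sharp, and we do not treat $d_1\le n^{1/3}$.

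### 3.2 Consistency of the replacement

Theorem 3.1 is deduced from the following comparison.

**Theorem 3.3.** *Every edge observable $f$ satisfies*

(i) $|\mathbb Ef(H^Y)-\mathbb Ef(V)|\le Cn^{-\gamma/2}$;

(ii) $|\mathbb Ef(H)-\mathbb Ef(H^Y)|\le Cn^{-1/7}$.

The comparison rests on two resolvent estimates. A *unit product vector* is a tensor product $v_1\otimes v_2$ of unit vectors, real if $\beta=1$.

**Theorem 3.4 (Local law).** *Let $G$ be the resolvent of $H_t$. Each of the following holds with overwhelming probability, uniformly in $t$ and in the parameter $\eta$.*

(i) *For fixed $0<\sigma\le\gamma$ and $z=2\varsigma+\mathrm i\eta$ with $n^{-2/3+8\sigma}\le\eta\le1$,*
$$\max_{x,y}|G_{xy}(z)-m(z)\mathbf 1_{x=y}|\le n^{-1/3-\sigma}.$$

(ii) *With $\kappa=n^{-1/15}$, all unit product vectors $v$ simultaneously satisfy $\Im\langle v,G(2\varsigma+\mathrm i\kappa)v\rangle\le C$.*

## 4 Application to entanglement detection

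**Theorem 4.1 (The PPT transition).** *Let $\rho=W/\operatorname{tr}W$. Then*
$$n^{2/3}\Big(\sqrt{p/n}\,\big(1-n\lambda_n(\rho^\Gamma)\big)-2\Big)$$
*has limit law $F_\beta$, and*
$$\mathbb P(\rho\text{ is PPT})=F_\beta\Big(n^{2/3}\big(\sqrt{p/n}-2\big)\Big)+o(1).$$
*In particular, if $p=4n+(s+o(1))n^{1/3}$, then $\mathbb P(\rho\text{ is PPT})\to F_\beta(s/4)$.*

Consider a random pure state of three groups of $L_1$, $L_2$ and $L_1+L_2+2$ qubits, where $L_1\le L_2\le(2-c)L_1$. Then $p=4n$. As $L_1\to\infty$, the Peres criterion detects entanglement between the first two groups with probability tending to $1-F_2(0)\approx0.031$. For real states the limit is $1-F_1(0)\approx0.168$.

## Supplementary material

### A Diagrams and test functions

#### A.1 A counting lemma

For a smooth function $f$ of a Hermitian matrix $A$, define the matrix $\partial f$ by $df=\operatorname{tr}(dA\,\partial f)$. When $\beta=1$, both $A$ and $\partial f$ are symmetric. The entries $\partial_{\mu\nu}$ are commuting differential operators. For $\beta=2$,
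$$\partial_{\mu\nu}G_{xy}=-G_{x\nu}G_{\mu y}. \tag{2}$$
For $\beta=1$, the right side is averaged with its copy under $\mu\leftrightarrow\nu$. We also use $\operatorname{tr}(A^\Gamma B^\Gamma)=\operatorname{tr}(AB)$.

A *diagram* $\mathcal G$ is a connected directed multigraph, with loops allowed. If it has $k$ edges and $k_0$ vertices, put $g=k-k_0+1\ge0$. Each vertex $v$ receives a label $\alpha_v=(a_v,b_v)\in[d_1]\times[d_2]$. An edge $v\to w$ stands for the operator
$$(\partial^\Gamma)_{\alpha_v\alpha_w}=\partial_{(a_v,b_w),(a_w,b_v)}.$$
We call $(a_v,b_w)$ and $(a_w,b_v)$ the two *slots* of this edge. Let $\partial_{\mathcal G}$ be the product of these operators over all edges, and let $\mathrm{Av}$ be the average over all labels. Since $n^{1-k}\sum_\alpha=n^{2-g}\mathrm{Av}$, the natural normalizations are
$$\mathcal A_{\mathcal G}f=n^{2-g}\,\mathrm{Av}\,\partial_{\mathcal G}f,\qquad \mathcal B_{\mathcal G}f=n^{2-g}\,\mathrm{Av}\,|\partial_{\mathcal G}f|.$$

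An *internal constraint* requires two slots to be equal. An *external constraint* requires one slot to equal a prescribed index. Let $J$ be a set of constraints in which no slot is used twice, and let $\pi(J)$ be the fraction of labelings satisfying $J$.

**Lemma A.1.**

(i) *For every diagram, $\pi(J)\le d_1^{\,2g-|J|}$.*

(ii) *Suppose $\mathcal G$ is a cycle of length $k\ge3$, and $J\ne\emptyset$ has at most $k-1$ internal constraints. Then $\pi(J)\le d_1^{-R}$ with $R\ge\max(1,|J|-k+3)$.*

*Proof.* Each constraint gives two linear equations in the variables $a_v,b_v$. Let $R$ be the rank of the resulting system. Once the free variables are chosen, $R$ others are determined, so $\pi(J)\le d_1^{-R}$.

Form the bipartite *slot graph*, whose vertices are the $2k_0$ variables and whose edges are the $2k$ slots. It is a double cover of $\mathcal G$ and has at most two components. Its cycle space therefore has dimension $\tilde g\le2k-2k_0+2=2g$.

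Assign to the slot $e=(a_v,b_w)$ the linear form $\ell_e=a_v+b_w$. As the slot graph is bipartite, the linear relations among the $\ell_e$ form a space of dimension $\tilde g$. The span of the linear parts of the equations contains $\ell_e-\ell_{e'}$ for each internal constraint and $\ell_e$ for each external one. These $|J|$ forms use disjoint sets of slots, so they span a space of dimension at least $|J|-\tilde g$. This proves (i).

For a cycle, the slot graph is one $2k$-cycle if $k$ is odd and two $k$-cycles if $k$ is even. So $\tilde g$ is $1$ or $2$, respectively. We gain one more dimension in each of the two possible cases.

- If $J$ has an external constraint, the span contains a single variable $a_v$. This is not a combination of the $\ell_e$, because in such a combination the coefficients of the $a$'s and of the $b$'s have equal sums.
- If $J$ has no external constraint, some slot is unused. It lies on a cycle, so the relations among the used slots have dimension at most $\tilde g-1$.

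Thus $R\ge|J|-\tilde g+1\ge|J|-k+3$. Finally, $R\ge1$ because distinct slots involve distinct pairs of variables when $k\ge3$. ∎

We apply the lemma to products $\Pi$ of matrix entries in which each slot occurs exactly once as an index. A factor is *internal* if both of its indices are slots. It is *external* if one is a slot and the other does not depend on the labels.

Suppose the $j$-th factor is bounded by $C(\Lambda_j+\mathbf 1_{\text{its indices coincide}})$, where $1/d_1\le\Lambda_j\le1$. Expanding the product and using (i) with $d_1^2\le n$ gives
$$n^{2-g}\,\mathrm{Av}\,|\Pi|\le Cn^2\prod_j\Lambda_j. \tag{3}$$

#### A.2 Norms of the resolvent

For an integer $q\ge k$, a number $|m_0|\le1$ and $\Lambda>0$, put
$$\mathcal X=\sum_{x,y}|\Delta_{xy}|^{2q},\qquad \Delta_{xy}=\frac{G_{xy}(z)-m_0\mathbf 1_{x=y}}{\Lambda}. \tag{4}$$
Let $\psi$ be smooth and constant on $[2,\infty)$. Then $\partial_{\mathcal G}\psi(\mathcal X)$ vanishes unless $\mathcal X\le2$, and on that set
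$$|G_{xy}(z)|\le2\Lambda+\mathbf 1_{x=y}.$$

By (2), a copy of $G_{xy}$ or $\overline{G_{xy}}$ that receives $s$ derivatives produces two external and $s-1$ internal factors. Hence $\partial_{\mathcal G}\psi(\mathcal X)$ is a linear combination of terms
$$\Lambda^{-r}\Pi,\qquad 1\le r\le k,\qquad \Pi\text{ has }2r\text{ external and }k-r\text{ internal factors}, \tag{5}$$
where $r$ is the number of copies that are differentiated. The coefficients do not depend on the labels. Hölder's inequality gives $\sum|\Delta_{xy}|^{2q-r'}\le n^{r'/q}\mathcal X^{1-r'/2q}$, so the absolute values of the coefficients sum to at most
$$Cn^{k/q}\,\mathcal X^{1-k/2q}\,\mathbf 1_{\mathcal X\le2}. \tag{6}$$

#### A.3 Edge observables

The function $\varphi'$ is an entire Gaussian, so
$$\partial N=\varphi'(A)=-\frac1{2\pi\mathrm i}\oint\varphi'(z)G(z)\,dz,$$
where the contour consists of the two lines $\Im z=\pm\delta$. On this contour $\oint|\varphi'||dz|\le C$ and $\oint\varphi'\,dz=0$.

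By (2), for an edge observable $f$, the derivative $\partial_{\mathcal G}f$ is a bounded combination of multiple contour integrals of products of $k$ internal factors. In each factor write
$$G(z)=-\varsigma I+\mathring G(z),$$
with the sign belonging to its contour. If all factors of one contour variable are taken to be $-\varsigma I$, the integral vanishes. Therefore **every surviving term contains at least one factor $\mathring G$.**

Put $\eta_0=n^{-2/3+8\epsilon}$ and $z_\varsigma=2\varsigma+\mathrm i\eta_0$. The part of the contour with $|\Re z-2\varsigma|>\eta_0$ contributes $O(n^{-D})$ for every $D$, by Gaussian decay and $\|G\|\le1/\delta$. We discard it and call the remaining part the *window*.

For $z$ in the window,
$$\max_{x,y}|\mathring G_{xy}(z)|\le Cn^{9\epsilon}\max_{x,y}|\mathring G_{xy}(z_\varsigma)|. \tag{7}$$
To see this, use $G(z)-G(z_\varsigma)=(z-z_\varsigma)G(z)G(z_\varsigma)$ together with
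$$\|G(z)^*e_x\|\le C\frac{\eta_0}{\delta}\|G(z_\varsigma)e_x\|,\qquad \|G(z_\varsigma)e_x\|^2=\frac{\Im\mathring G_{xx}(z_\varsigma)}{\eta_0},\qquad \frac{\eta_0}\delta=n^{9\epsilon}.$$

### B Proof of Theorem 3.4

Let $\mathcal C_k$ be the directed $k$-cycle and $\mathcal P$ the directed path with ten edges. Put $h=\max_{x,y}|H^Y_{xy}|$. Every moment of $h$ is bounded, since $\|H^Y_{xy}\|_{L^q}\le C_qn^{-1/2}$ for all $q$.

**Lemma B.1.** *If $f$ is smooth with bounded derivatives, then for $0<t<1$,*
$$\Big|\frac d{dt}\mathbb Ef(H_t)\Big|\le C\sum_{k=3}^{10}\mathbb E|\mathcal A_{\mathcal C_k}f(H_t)|+C\,\mathbb E\big[h\,\mathcal B_{\mathcal P}f(H_t)\big].$$

*Proof.* Let $W=YY^*/p$ and $\omega=2/(\beta n)$. Gaussian integration by parts gives, for scalar functions $\phi$,
$$\mathbb E[(W-I)\phi(W)]=\frac2{\beta p}\,\mathbb E[W\,\partial\phi(W)],\qquad \mathbb E[V\phi(V)]=\omega\,\mathbb E[\partial\phi(V)].$$
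The first formula is a form of the Stein–Haff identity (Haff, 1979). With all derivatives acting only on $f$, define
$$S_k=\mathbb E\operatorname{tr}\big((H^Y)^\Gamma(\partial^\Gamma)^k\big)f(H_t),\qquad D_k=\mathbb E\operatorname{tr}\big((\partial^\Gamma)^k\big)f(H_t).$$
The gradient of $f(H_t)$ with respect to $W$ is $\sqrt t\,\theta^{-1}\partial^\Gamma f$. Also $W=I+\theta(H^Y)^\Gamma$ and $p\theta^2=n$. Hence
$$S_k=\omega\sqrt t\,(D_{k+1}+\theta S_{k+1}).$$
Because $\operatorname{tr}(\partial^\Gamma)^2=\operatorname{tr}\partial^2$, the second-order terms cancel:
$$\frac d{dt}\mathbb Ef(H_t)=\frac{S_1}{2\sqrt t}-\frac\omega2D_2=\frac{\omega\theta}2S_2 .$$
Iterate the recursion until $S_{10}$ appears. The claim follows from $\theta\le C$, $n^{1-k}D_k=\mathbb E\mathcal A_{\mathcal C_k}f$ and $n^{-9}|S_{10}|\le\mathbb E[h\mathcal B_{\mathcal P}f]$. ∎

**Proof of (i).** We transfer the estimate from $V$, in the spirit of the self-consistent comparison of Knowles and Yin (2017). A cutoff replaces their induction on $\eta$.

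We use the local semicircle law of Erdős, Yau and Yin (2012). For every fixed $\sigma'>0$ and the present $z$, the resolvent of $V$ satisfies, with overwhelming probability,
$$\max_{x,y}|G_{xy}(z)-m(z)\mathbf 1_{x=y}|\le n^{\sigma'}\Big(\sqrt{\frac{\Im m(z)}{n\eta}}+\frac1{n\eta}\Big).$$
In our range the expression in parentheses is at most $Cn^{-1/3-2\sigma}$.

In (4), take $m_0=m(z)$, $\Lambda=n^{-1/3-\sigma}\ge1/d_1$ and $q\ge10/\sigma$. Let $\psi$ be smooth and nondecreasing, with $\psi(x)=x$ on $[0,1]$ and $\psi$ constant on $[2,\infty)$. Put $y(t)=\mathbb E\psi(\mathcal X(H_t))$. The cited law gives $y(0)\le Cn^{2-\sigma q}$.

Consider a term (5). For a cycle of length $k\ge3$, Lemma A.1(ii) yields
$$n\Lambda^{-r}\,\mathrm{Av}|\Pi|\le Cn\Lambda^{-r}\sum_J\Lambda^{k+r-|J|}\pi(J)\le Cn\Lambda^3=Cn^{-3\sigma}.$$
Here $J$ runs over the sets of factors whose two indices are required to coincide. For $\mathcal P$, (3) gives the bound $Cn^2\Lambda^{10}\le Cn^{-3\sigma}$.

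We have $\mathcal X\le2\psi(\mathcal X)$ whenever $\mathcal X\le2$. So Lemma B.1, (6) and Hölder's inequality imply
$$|y'|\le Cn^{-3\sigma+10/q}\,\mathbb E\big[(1+h)\psi(\mathcal X)^{1-5/q}\big]\le Cn^{-2\sigma}y^{1-5/q}.$$
Integrating gives $y(t)^{5/q}\le Cn^{-2\sigma}$. Thus $\mathbb P(\mathcal X\ge1)\le Cn^{-2\sigma q/5}$. Since $q$ is arbitrary, (i) follows. ∎

**Proof of (ii).** We combine concentration with a net of product vectors, a standard device in quantum information (Hayden, Leung and Winter, 2006). Put
$$\phi_v=\Im\langle v,G(2\varsigma+\mathrm i\kappa)v\rangle\in[0,1/\kappa].$$
The law of $H_t$ is invariant under conjugation by $O_1\otimes O_2$, for unitary $O_1,O_2$ (orthogonal if $\beta=1$). So $\mathbb E\phi_v$ is the same for all unit product vectors. Part (i), applied to a basis vector, shows that it is at most $C$.

For a large constant $C_0$, the convex set $\Omega=\{\|Y\|\le C_0\sqrt p\}$ has probability at least $1-e^{-cn}$ (Davidson and Szarek, 2001). On $\Omega$ we have $\|dH^Y\|_F\le Cn^{-1/2}\|dY\|_F$. Thus $\phi_v$ is $C\kappa^{-2}n^{-1/2}$-Lipschitz there, as a function of the standard Gaussian coordinates of $(Y,V)$.

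Extend $\phi_v$ from $\Omega$ with the same Lipschitz constant and with values in $[0,1/\kappa]$. The extension has bounded mean. Gaussian concentration gives
$$\mathbb P(\Omega\cap\{\phi_v>C\})\le\exp(-cn\kappa^4)=\exp(-cn^{11/15}).$$
The unit product vectors have a $\kappa$-net of size at most $(C/\kappa)^{4d_2}\le\exp(Cn^{2/3}\log n)$. A union bound and $|\phi_v-\phi_{v'}|\le2\|v-v'\|/\kappa$ complete the proof. ∎

### C Proof of Theorem 3.3(i)

We bound the right side of Lemma B.1 uniformly in $t$. Work on the event where Theorem 3.4(ii) holds and Theorem 3.4(i) holds at the points
$$z_\varsigma\ \ (\sigma=\epsilon),\qquad w_\varsigma=2\varsigma+\mathrm i\eta_1,\ \ \eta_1=n^{-2/3+8\gamma}\ \ (\sigma=\gamma).$$
The complement is negligible, because all derivatives of $f$ are polynomially bounded.

By (7), all entries of $\mathring G$ in the window are at most $C\Lambda_1$, where $\Lambda_1=n^{-1/3+13\epsilon}$. By (3), $\mathcal B_{\mathcal P}f\le Cn^2\Lambda_1^{10}\le Cn^{-1}$.

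For a cycle, expand as in Section A.3, and let $J$ be the set of factors taken to be $-\varsigma I$. Then $|J|\le k-1$.

- If $J\neq\emptyset$, Lemma A.1(ii) bounds the term by
$$Cn\Lambda_1^{k-|J|}d_1^{-R}\le Cn\Lambda_1^2/d_1\le Cn^{-\tau+26\epsilon}.$$
- If $J=\emptyset$ and $k\ge4$, the term is at most $Cn\Lambda_1^4=Cn^{-1/3+52\epsilon}$.

The only remaining case is the triangle with three factors $\mathring G$. The entrywise bound gives $n\Lambda_1^3$, which does not tend to zero. We treat this case in two steps.

**Step 1: removing the eigenvalues far from the edge.** Split each of the three factors as
$$\mathring G(z)=T+Q,\qquad T=G(z)-G(w_\varsigma),\qquad Q=G(w_\varsigma)+\varsigma I.$$
Off the diagonal, the entries of $Q$ are at most $n^{-1/3-\gamma}$ and those of $T$ are at most $C\Lambda_1$. All entries of both matrices are at most $Cn^{-1/3+4\gamma}$.

By Lemma A.1(ii), the fraction of labelings for which some factor is a diagonal entry is at most $3/d_1$. So the terms containing a factor $Q$ contribute at most
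$$Cn\big(\Lambda_1^2\,n^{-1/3-\gamma}+d_1^{-1}n^{-1+12\gamma}\big)\le Cn^{-\gamma+26\epsilon}.$$

**Step 2: using the entanglement of eigenvectors.** Write $T=\sum_l t_l\,u_lu_l^*$ in an orthonormal eigenbasis of $H_t$, with eigenvalues $\lambda_l$. We have $|z-w_\varsigma|\le C\eta_1$ and $|\lambda_l-w_\varsigma|\le C(\eta_1/\delta)|\lambda_l-z|$. Therefore
$$|t_l|\le\frac{C\eta_1^2}{\delta\,|\lambda_l-w_\varsigma|^2}.$$
Since $\sum_l|\lambda_l-w_\varsigma|^{-2}=\Im\operatorname{tr}G(w_\varsigma)/\eta_1\le Cn\eta_1^{-1/2}$, we obtain
$$\sum_l|t_l|\le Cn^{2/3+13\gamma},\qquad \sum_l|t_l||\lambda_l-2\varsigma|^2\le Cn^{1/3+17\gamma}. \tag{8}$$

Let $U_l$ be $u_l$ viewed as a $d_1\times d_2$ matrix. Its Frobenius norm is $1$, and its operator norm is the largest overlap of $u_l$ with a unit product vector. Theorem 3.4(ii) and the spectral theorem give
$$\|U_l\|^2\le C\big(\kappa+|\lambda_l-2\varsigma|^2/\kappa\big).$$
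Together with (8), this yields
$$\sum_l|t_l|\,\|U_l\|^2\le C\kappa\,n^{2/3+13\gamma}. \tag{9}$$

Insert the spectral decompositions of the three factors $T$, and fix their eigenvector indices $l_1,l_2,l_3$. Each slot now carries one entry of some $U_{l_j}$ or $\overline{U_{l_j}}$.

The slot graph of a triangle is a hexagon. The sum over labels is therefore the trace of a product of six such matrices, every second one transposed. Two of them come from $U_{l_1}$, and the other four have Frobenius norm $1$. So the trace is at most $\|U_{l_1}\|^2$ in absolute value.

By (8) and (9), the term with three factors $T$ is at most
$$Cn^{-2}\,\kappa\,\big(n^{2/3+13\gamma}\big)^3=Cn^{-1/15+39\gamma}.$$

Every bound obtained is $O(n^{-\gamma/2})$. Integrating over $t$ proves Theorem 3.3(i). ∎

### D Proof of Theorem 3.3(ii)

Put $\Lambda=n^{-1/5}$ and $q=10^4$, and let
$$\mathcal X=\sum_{\varsigma}\sum_{x,y}\big|\mathring G_{xy}(z_\varsigma)/\Lambda\big|^{2q}.$$
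Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\tilde f=f\chi(\mathcal X)$. The cutoff makes the following bounds deterministic.

**Lemma D.1.** *At every Hermitian matrix, and for every diagram with $k\le100$ edges,*
$$\mathcal B_{\mathcal G}\tilde f\le Cn^{2.01-k/6}.$$
*If $g\ge2$, then also $\mathcal B_{\mathcal G}\tilde f\le Cn^{-1/7}$.*

*Proof.* We may assume $\mathcal X\le2$. Then (7) bounds the entries of $\mathring G$ in the window by $Cn^{-1/6}$.

Apply the product rule with Sections A.2 and A.3. Each term has the form $\Lambda^{-r}\Pi$, with $2r$ external and $k-r$ internal factors, where now $0\le r\le k$. By (6), the total weight of the coefficients and contour integrals is at most $Cn^{0.01}$. By (3), each term contributes at most $Cn^2\Lambda^{r}n^{-(k-r)/6}\le Cn^{2-k/6}$. This is the first claim.

Now let $g\ge2$, so that $n^{2-g}\le1$. If $r=0$, some factor is an entry of $\mathring G$ and the others are bounded. The term is then $O(n^{-1/6})$.

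If $r\ge1$, bound the internal factors by a constant. It suffices to show that every set $J$ of external constraints satisfies
$$n^{2-g}\Lambda^{2r-|J|}\pi(J)\le\Lambda^{r+1}. \tag{10}$$

- For $J=\emptyset$, this is clear.
- For $J\ne\emptyset$ and $r\le4$, use $\pi(J)\le1/n=\Lambda^5$.
- For $r\ge5$, Lemma A.1(i) and $n\ge d_1^2$ give $n^{2-g}\pi(J)\le\min(1,d_1^{4-|J|})\le\Lambda^{|J|-4}$. The left side of (10) is thus at most $\Lambda^{2r-4}\le\Lambda^{r+1}$.

Since $n^{0.01-1/6}\le n^{-1/7}$, the lemma follows. ∎

We use the cumulant expansion (see Lytova and Pastur, 2009). Let $\xi$ be a centered real random variable with cumulants $\mathcal K_j$, and suppose $|\phi^{(60)}(y)|\le M(1+|y|)^{100}$. Then
$$\mathbb E[\xi\phi(\xi)]=\sum_{j=1}^{59}\frac{\mathcal K_{j+1}}{j!}\,\mathbb E\phi^{(j)}(\xi)+O(M), \tag{11}$$
with a constant depending only on the moments of $\xi$. Indeed, the identity is exact for polynomials of degree below $60$, and Taylor's theorem at $0$ bounds the error.

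Let $H(X^t)$ be the matrix (1) built from $X^t$. Differentiate $\mathbb E\tilde f(H(X^t))$ in $t$, and apply (11) to the coordinates of $X$ and $Y$. The second-order terms cancel. What remains is a sum, over all real coordinates $\xi$ of $X^t$, of the terms $\mathbb E\,\partial_\xi^j\tilde f$ with $3\le j\le60$ and bounded coefficients, plus remainders.

**Diagram form of the terms.** If $\xi$ is a real coordinate of the entry $X^t_{\alpha s}$, then on functions of $H(X^t)$,
$$\partial_\xi=(np)^{-1/2}\sum_{\alpha'}\Big(\zeta\,\overline{X^t_{\alpha's}}\,(\partial^\Gamma)_{\alpha'\alpha}+\bar\zeta\,X^t_{\alpha's}\,(\partial^\Gamma)_{\alpha\alpha'}\Big),\qquad\zeta\in\{1,\mathrm i\}.$$
Since $(np)^{-k/2}=p^{-1}\theta^{k-2}n^{1-k}$, all terms have the form
$$\frac1p\sum_{s=1}^p\theta^{k-2}n^{1-k}\sum_\alpha c_{\alpha,s}\,\mathbb E\Big[\prod_{v\text{ open}}\xi_v\cdot\partial_{\mathcal G}\tilde f\Big], \tag{12}$$
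with bounded deterministic coefficients $c_{\alpha,s}$. An *open* vertex $v$ has degree one and carries a real coordinate $\xi_v$ of $X^t_{\alpha_vs}$. The other vertices are *closed*.

A derivative $\partial_\xi$ at a vertex $v$ has two possible effects.

- It acts on $\tilde f$, and attaches to $v$ a new edge ending in a new open vertex.
- It acts on the factor of an open vertex, and merges that vertex into $v$.

Either way, the diagram stays connected and the degree of $v$ rises by one. The initial terms therefore have a single closed vertex, of degree at least three. In particular $k\ge2$, so $\theta^{k-2}\le C$.

**Iteration.** As long as a term has an open vertex $v$ and fewer than $30$ edges, apply (11) to $\xi_v$. This closes $v$ and gives it degree at least two. The number of closed vertices increases at each step and is at most $k+1$. So the procedure stops after boundedly many steps, and no diagram has more than $100$ edges. Three kinds of terms result.

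1. *No open vertex.* All degrees are at least two, and one is at least three. Hence $k\ge k_0+1$, that is, $g\ge2$. By Lemma D.1, the term is $O(n^{-1/7})$.

2. *At least $30$ edges.* Bound the open factors by a power of $1+\max_\alpha|X^t_{\alpha s}|$, whose expectation is $O(n)$. By Lemma D.1, the term is $O(n^{3.01-5})$.

3. *Remainders in (11).* Fix $s$ and $\alpha_v$, and apply (11) to the entire sum over the other labels, conditionally on the other coordinates. In the $60$-th derivative, $v$ has degree at least $60$, so there are at least $30$ edges. Lemma D.1 holds whatever value the coordinate takes. We bound the sum with $\alpha_v$ fixed by the full sum, which costs a further factor $n$ after summing over $\alpha_v$. The remainder is $O(n^{4.01-5})$. The initial remainders are bounded in the same way.

Integrating over $t$ gives
$$|\mathbb E\tilde f(H)-\mathbb E\tilde f(H^Y)|\le Cn^{-1/7}. \tag{13}$$
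By Theorem 3.4(i) at $t=1$, we have $\chi(\mathcal X(H^Y))=1$ with overwhelming probability. Taking $f\equiv1$ in (13) shows that $\mathbb E[1-\chi(\mathcal X(H))]\le Cn^{-1/7}$. The cutoff can therefore be removed from both sides of (13). ∎

### E Proofs of Theorems 3.1 and 4.1

**Proof of Theorem 3.1.** Let $N_{j,\varsigma}$ be the smoothed count with sign $\varsigma$ and threshold $E_{j,\varsigma}$. Since $n\Phi(-\log n)\to0$, for large $n$ we have
$$\lambda_j(\varsigma A)\le E_{j,\varsigma}-\delta\log n\ \Longrightarrow\ N_{j,\varsigma}\le j-\tfrac23,$$
$$\lambda_j(\varsigma A)>E_{j,\varsigma}+\delta\log n\ \Longrightarrow\ N_{j,\varsigma}\ge j-\tfrac13.$$
Choose a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,-2/3]$ and to $0$ on $[-1/3,\infty)$. The edge observable $f=\prod_{j,\varsigma}\chi_0(N_{j,\varsigma}-j)$ lies between the indicators of the two events
$$\{\lambda_j(\varsigma A)\le E_{j,\varsigma}\mp\delta\log n\ \text{ for all }j,\varsigma\}.$$
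Apply Theorem 3.3 with $E_{j,\varsigma}=2+n^{-2/3}s_{j,\varsigma}\pm\delta\log n$. The claim follows because $2n^{2/3}\delta\log n\le n^{-\epsilon/2}$ for large $n$. ∎

**Proof of Theorem 4.1.** Since $\operatorname{Var}(\operatorname{tr}W)\le Cn/p$, we have $\operatorname{tr}W/n=1+O_{\mathbb P}((np)^{-1/2})$. Together with $W^\Gamma=I+\theta H$, this gives
$$\theta^{-1}\big(1-n\lambda_n(\rho^\Gamma)\big)=-\lambda_n(H)+O_{\mathbb P}(n^{-1}).$$
Corollary 3.2 now yields the first claim.

On the event $\operatorname{tr}W>0$, whose probability tends to one, $\rho$ is PPT exactly when $-\lambda_n(H)\le\sqrt{p/n}$. The convergence of distribution functions in Corollary 3.2 is uniform because $F_\beta$ is continuous. This gives the second claim. Finally, $n^{2/3}(\sqrt{p/n}-2)\to s/4$ when $p=4n+(s+o(1))n^{1/3}$. ∎
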